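# Open-loop information encoding in homoclinic chaotic systems at the entropy rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional flow with a Sil'nikov loop can carry messages under arbitrarily weak forcing, with no measurement of its state. The timing of a fixed number of identical pulses suffices to cancel the chaotic stretching of arbitrarily long message blocks. If the divergence at the saddle focus is negative, all but an arbitrarily small fraction of the inter-spike intervals can be given exact real values on an exponentially stable trajectory. If it is positive, weak forcing cannot lock the system near the loop. On a dissipative, controllable chaotic set containing the loop, the largest information rate is the topological entropy, the same as with feedback.

---

Small perturbations can write a message into a chaotic signal in two ways. One is to measure the state and steer its symbolic dynamics by feedback [1], which allows rates up to the topological entropy [2]. The other is to apply a signal prepared in advance and rely on entrainment. This open-loop method needs no sensor, but the driven trajectory must be stable. Mariño, Allaria, Meucci, Boccaletti and Arecchi [3] used it to set the inter-spike intervals of a CO$_2$ laser. With pulses of 4% of the spike amplitude, they obtained a timing error of 7.8 μs (standard deviation) and encoded one bit per spike.

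In this Letter we determine what the open-loop method can achieve in three-dimensional homoclinic systems. The pulses can be arbitrarily weak, the timing can be exact, and the rate can approach that of the best weak feedback controller. We also find the sharp dissipation threshold for locking. All results are theorems about the full flow, with one scalar input.

Sil'nikov chaos [4] arises near an orbit that leaves a saddle focus and returns to it. Each excursion gives a spike, and the time spent near the saddle sets the interval between spikes. During that time, small displacements are stretched in some directions, compressed in others, and rotated. We will use this action as a control resource.

Locking of homoclinic lasers has been observed under periodic forcing [5] and delayed feedback [6], and their transients have been controlled for communication [7]. For other systems, Mettin [8] found numerically small open-loop forces that stabilize a deformed periodic orbit, and pointed out the lack of a theory. Sornette, Saiprasad and Troude [9] recently suppressed chaos in a map numerically, with a feedback rule that reorients the stretching directions. We know of no earlier proof that weak open-loop forcing attains the entropy rate.

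Several ideas below have precedents. Mixing expanding and contracting directions is the basis of vibrational and noise-induced stabilization, which use strong parametric forcing [10]. It also underlies results on $C^1$-small changes of the dynamical law [11]. Reversing an evolution by pulses comes from spin echoes [12], and the Lie-algebra method from geometric control [13]. The sign of the divergence is known to decide whether unforced systems near a loop can have stable cycles [14]. Our new step is to show that, at a Sil'nikov loop, the timing of weak pulses alone generates every linear distortion.

Consider

$$\dot x=F(x)+b\,u(t),\qquad x\in\mathbb R^3, \tag{1}$$

with $F$ smooth, $b$ constant and $u$ piecewise continuous. The amplitude of the input is $\sup|u|$, and $\varphi_t$ is the free flow. We assume throughout:

**(H1)** $F(0)=0$, and $A=DF(0)$ has eigenvalues $\lambda$ and $-\rho\pm i\omega$, with $\lambda\rho>0$ and $\omega>0$. A nonconstant orbit $\Gamma(t)$ tends to $0$ as $t\to\pm\infty$.

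**(H2)** The vectors $b,Ab,A^2b$ are independent.

The spiral may be incoming ($\rho>0$) or outgoing ($\rho<0$). The chaotic case is $|\rho|<|\lambda|$, although the proofs do not need this inequality.

Call a point $p$ *regular* if the linearization of (1) along $\varphi_t(p)$, $0\le t\le1$, is controllable. By (H2), the origin is regular. The following standard fact holds in any dimension.

**Lemma 1.** *For a compact set of regular points there are $C,\delta_0>0$ with the following property. If $p$ is in the set and $|p'-p|,\ |q-\varphi_1(p)|\le\delta\le\delta_0$, an input of amplitude at most $C\delta$ takes $p'$ to $q$ in unit time. The trajectory stays within $C\delta$ of $\varphi_t(p)$.*

*Proof.* Choose inputs whose linear responses at $t=1$ form a basis, and apply the implicit function theorem to the coefficients of their linear combination. The bounds are uniform near each $p$, and finitely many neighborhoods cover the set. ∎

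A *word* is an input on an interval $[0,L]$ that takes $0$ to $0$. Its *matrix* is $D=\partial x(L)/\partial x(0)$, and $\det D=\exp\int_0^L\operatorname{div}F\,dt$. Its *normalized matrix* is $D/(\det D)^{1/3}\in SL(3,\mathbb R)$. Concatenating words multiplies their matrices. A pause of length $T$ has matrix $e^{AT}$.

Our *pulse* is a word made of two weak kicks. For large $s$, the first kick takes $0$ to $\Gamma(-s)$ in unit time. The system then runs freely to $\Gamma(s)$, and the second kick returns it to $0$ in unit time. The pulse lasts $\tau=2s+2$, and we call its matrix $G$. By Lemma 1, its amplitude and its distance from the loop are exponentially small in $s$. Amplitude $\varepsilon$ therefore requires only $\tau=O(\ln(1/\varepsilon))$.

We first find a pair of pulses whose stretching cancels after three repetitions.

**Lemma 2.** *For all large $s$ in a suitable arithmetic progression, there are $T,T'\ge1$ such that $K=Ge^{AT'}Ge^{AT}$ satisfies $K^3=(\det K)I$. Moreover, $A$ and $K^{-1}AK$ have no common invariant line or plane.*

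*Proof.* Suppose first that $\lambda,\rho>0$. Use coordinates with $A=\operatorname{diag}(\lambda,-\rho I+\omega J)$, where $J$ is the planar rotation by $\pi/2$. Block indices 1 and 2 refer to the axis and the plane.

By Belitskii's theorem [15], a smooth flow is $C^1$-linearizable near a hyperbolic equilibrium if no real part of an eigenvalue is the sum of a positive real part and a negative one. This holds here, since $\lambda-\rho\notin\{\lambda,-\rho\}$. Take a linearizing chart with derivative $I$ at $0$ that contains $\Gamma(t)$ for $|t|\ge s_0$.

Let $H$ be the derivative, in this chart, of the flight from $\Gamma(-s_0)$ to $\Gamma(s_0)$. It maps the initial velocity, which lies on the axis, to the final velocity, which lies in the plane. Hence $H_{11}=0$, and $H_{12},H_{21}\ne0$ by invertibility. As $s\to\infty$, the matrix of each kick tends to $e^A$, so

$$G=(I+o(1))\,e^{A\sigma}He^{A\sigma}\,(I+o(1)),\qquad \sigma=s-s_0+1 .$$

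Let $\sigma$ run through multiples of $2\pi/\omega$. Then

$$e^{(\rho-\lambda)\sigma}G\longrightarrow\begin{pmatrix}0&H_{12}\\H_{21}&0\end{pmatrix}.$$

Put $P(t)=Ge^{At}G$. Then $e^{2(\rho-\lambda)\sigma}P_{11}(t)$ tends to $e^{-\rho t}H_{12}e^{\omega tJ}H_{21}$, which takes both signs on $[1,1+2\pi/\omega]$. Fix $s$ so large that $P_{11}$ does too. Being analytic, $P_{11}$ changes sign at an isolated zero $t_0>1$, where necessarily $P_{12},P_{21}\neq0$.

Let $Z=(P^{-1})_{22}$. At $t_0$ we have $\det Z=P_{11}/\det P=0$. Also $Z\ne0$, because an invertible $3\times3$ matrix has no zero $2\times2$ block. So $Z(t_0)$ has rank one, and $\operatorname{tr}(Z(t_0)e^{-\theta J})$ is a nonzero sinusoid in $\theta$. Let it be positive at $\theta_0$.

Choose a closed interval $\mathcal J\subset(1,\infty)$ around $t_0$ at whose ends $P_{11}$ has opposite signs. Take it so short that $P_{12},P_{21}\ne0$ and $\operatorname{tr}(Ze^{-\theta_0J})>0$ throughout. For $K=P(T')e^{AT}$ with $T'\in\mathcal J$,

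$$\operatorname{tr}K=e^{\lambda T}P_{11}(T')+O(e^{-\rho T}),$$

$$\operatorname{tr}K^{-1}=e^{\rho T}\operatorname{tr}\big(Z(T')e^{-\omega TJ}\big)+O(e^{-\lambda T}).$$

Consider the rectangle $T'\in\mathcal J$, $\omega T-\theta_0\in[2\pi n,2\pi n+\pi]$, with $n$ large. The first trace has opposite signs on one pair of opposite sides, and the second on the other pair. By the Poincaré–Miranda theorem they have a common zero. There the characteristic polynomial of $K$ is $z^3-\det K$, so $K^3=(\det K)I$.

The only invariant line and plane of $A$ are the coordinate ones. If either were also invariant under $K^{-1}AK$, it would be preserved by $K$, hence by $P(T')$. This contradicts $P_{12},P_{21}\ne0$.

If $\lambda,\rho<0$, apply the same argument to $-A$, $G^{-1}$ and $H^{-1}$. It gives both properties for $P(T')^{-1}e^{-AT}$. The inverse of this matrix is $e^{AT}Ke^{-AT}$, so they hold for $K$. ∎

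Now take $m$ consecutive cells, with $m$ a multiple of 3. Cell $j$ consists of a pause $T+t_j$, a pulse, a pause $T'$ and a pulse. We call this word an *echo* if $|t_j|\le1$ and $\sum_jt_j=0$. For a given $m$, all echoes have the same duration and contain $2m$ pulses.

**Theorem 1 (universality of timing).** *For every compact set $\mathcal C\subset SL(3,\mathbb R)$ there is an $m$ such that each element of $\mathcal C$ is the normalized matrix of an echo with $m$ cells.*

*Proof.* Put $A_j=K^{1-j}AK^{j-1}$, which has period 3 in $j$. The matrix of an echo is

$$Ke^{At_m}\cdots Ke^{At_1}=(\det K)^{m/3}\,e^{A_mt_m}\cdots e^{A_1t_1}. \tag{2}$$

The product of exponentials has determinant 1, so it is the normalized matrix.

Every finite product of factors $e^{A_1t}$ and $e^{A_2t}$ whose times sum to zero occurs in (2). To see this, cut each factor into pieces with $|t|\le1$, put the pieces in cells with the right index, and set the remaining $t_j$ to zero. Bounds on the number of factors and on their times give a common $m$.

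Let $\mathfrak g$ be the Lie algebra generated by the traceless parts of $A_1$ and $A_2$. By Lemma 2 it acts irreducibly on $\mathbb R^3$. Its complexification acts irreducibly on $\mathbb C^3$, since the sum or the intersection of an invariant line or plane with its conjugate would give a real one.

An irreducible subalgebra of $\mathfrak{sl}(3,\mathbb C)$ is semisimple [16]. It is therefore either the whole algebra or $\mathfrak{sl}(2,\mathbb C)$ in its adjoint representation, where every matrix is singular. The traceless part of $A$ has eigenvalues $2a$ and $-a\pm i\omega$, with $a=(\lambda+\rho)/3\neq0$, so it is not singular. Hence $\mathfrak g=\mathfrak{sl}(3,\mathbb R)$.

Consider the span of the matrices $S(A_1-A_2)S^{-1}$, where $S$ ranges over all products of factors $e^{A_1t}$ and $e^{A_2t}$. This span is nonzero, traceless, and invariant under commutators with $A_1$ and $A_2$. It is thus a nonzero ideal of the simple algebra $\mathfrak g$, and equals $\mathfrak g$. Choose $S_1,\dots,S_8$ that give a basis. By the inverse function theorem,

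$$(r_1,\dots,r_8)\longmapsto\prod_{i=1}^8S_i\,e^{A_1r_i}e^{-A_2r_i}\,S_i^{-1}$$

maps a small ball onto an open neighborhood $W$ of $I$ in $SL(3,\mathbb R)$. The times in these products sum to zero. Since $SL(3,\mathbb R)$ is connected, the increasing open sets $W^n$ cover it, and one of them contains $\mathcal C$. ∎

From now on, $m$ is the number given by Theorem 1 for the rotation group $SO(3)$. It depends on the system and the pulse, but not on the words to be sent.

A *dictionary* is any family of words with bounded durations and trajectories in a bounded set. We send a sequence of its words, placing an echo before each. An echo and its word form a *frame*. Let $x(t)$ be the resulting trajectory from $0$, and $\Phi(t,t')$ the linearized flow along it.

**Theorem 2 (synchronization).** *For every dictionary there is a constant $C$ such that, for every message, the echoes can be chosen so that*

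$$\|\Phi(t,t')\|\le C\exp\Big(\tfrac13\int_{t'}^t\operatorname{div}F(x(r))\,dr\Big),\qquad t\ge t'\ge0. \tag{3}$$

*The $n$th echo depends only on the first $n$ words.*

*Suppose also that the mean divergence over every frame is at most $-3\kappa<0$, and add a disturbance $\xi(t)$ to (1). Then the deviation $z$ from $x(t)$ satisfies*

$$|z(t)|\le C_1\Big(e^{-\kappa t/2}|z(0)|+\frac2\kappa\sup|\xi|\Big) \tag{4}$$

*whenever $|z(0)|$ and $\sup|\xi|$ are below a positive threshold. Neither $C_1$ nor the threshold depends on the message.*

*Proof.* Write the normalized matrix of the $n$th word as $U_n\Sigma_nV_n^{\mathsf T}$, with $U_n,V_n\in SO(3)$ and $\Sigma_n$ positive diagonal. The entries of $\Sigma_n$ may be placed in any order. Let $\chi$ bound their ratios over the whole dictionary.

Put $\Pi_n=\Sigma_n\cdots\Sigma_1$, and order the entries of $\Sigma_n$ oppositely to those of $\Pi_{n-1}$. By induction, each ratio of two entries of $\Pi_n$ is a product of a number in $[1,\chi]$ and a number in $[1/\chi,1]$. It therefore stays in $[1/\chi,\chi]$. Since $\det\Pi_n=1$, we get $\|\Pi_n^{\pm1}\|\le\chi$.

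Choose the $n$th echo to have normalized matrix $V_nU_{n-1}^{\mathsf T}$, with $U_0=I$. The normalized matrix of the first $n$ frames is then $U_n\Pi_n$. Frames have bounded duration, so the normalized $\Phi(t,0)$ and its inverse are bounded for all $t$. Now $\Phi(t,t')=\Phi(t,0)\Phi(t',0)^{-1}$ and Liouville's formula give (3).

Under the divergence condition, (3) gives $\|\Phi(t,t')\|\le C_1e^{-\kappa(t-t')}$. The deviation obeys $\dot z=DF(x(t))z+f+\xi$, with $|f|\le C_2|z|^2$ for $|z|\le1$. As long as $|z|\le r_0=\min\{1,\kappa/(2C_1C_2)\}$, variation of constants and Gronwall's inequality give (4). If $|z(0)|$ and $\sup|\xi|$ are small, the right side of (4) stays below $r_0$, so (4) holds for all $t$. ∎

The exponent in (3) is optimal, because $\|\Phi\|\ge(\det\Phi)^{1/3}$ for any input. We say that a family of inputs *locks* the system if (4) holds with common constants. The disturbance may represent bounded noise or a small error in $F$, so the physical system need not sit exactly at the homoclinic condition.

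Our first performance measure is the accuracy of the spike times. Let $y=g(x)$ be a smooth output. Fix a threshold above $g(0)$ that $g(\Gamma(t))$ meets exactly twice, both times transversally. A spike is an upward crossing of this threshold.

**Theorem 3 (exact intervals).**

*(a) Let $\operatorname{tr}A<0$. For every $\varepsilon>0$ and $0<\kappa<|\operatorname{tr}A|/3$, there are $\tau$ and $m$ with the following property. For any $N$ and $T_{\max}$, any sequence of blocks of $N$ real intervals in $[\tau,T_{\max}]$ is produced exactly by a locking input of amplitude at most $\varepsilon$. Consecutive blocks are separated by $2m+1$ auxiliary intervals. Under a small initial error and disturbance, the error of a spike at time $t$ is $O(e^{-\kappa t/2}|z(0)|+\sup|\xi|)$.*

*(b) Let $\operatorname{tr}A>0$. There is a neighborhood of the loop such that, for any input of sufficiently small amplitude, the initial states that remain in it forever form a set of zero volume.*

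*Proof.* The number $c_0=\int_{-\infty}^{\infty}|\operatorname{div}F(\Gamma(t))-\operatorname{tr}A|\,dt$ is finite, since $\Gamma$ decays exponentially.

(a) Take as words $N+1$ pulses whose starting times differ by the prescribed intervals. Every pulse starts from $0$ and produces the same spike with the same delay, so the intervals are exact. The integral of $\operatorname{div}F-\operatorname{tr}A$ vanishes over a pause and is at most $c_0+o(1)$ over a pulse. The mean divergence of every frame is therefore at most $\operatorname{tr}A+O(1/\tau)$, which is below $-3\kappa$ for large $s$. Apply Theorem 2. Transversality converts (4) into the timing bound.

(b) Choose $L$ with $L\operatorname{tr}A\ge c_0+2$. Every free segment of duration $L$ in the closed loop has $\int\operatorname{div}F\,dt\ge2$. By compactness, this integral is at least 1 for all weakly forced segments that start in a small compact neighborhood of the loop. The volume of the set in question then grows by a factor of at least $e$ in each time $L$, while the set remains bounded. Its volume must be zero. ∎

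Since $m$ does not depend on $N$, the prescribed fraction $N/(N+2m+1)$ of the intervals can be made arbitrarily close to 1.

We next ask how much information can be sent per unit time. The words may now use the whole chaotic dynamics. Let $\Lambda$ be a compact invariant set containing the loop. A *$\delta$-chain* is a finite sequence with $|p_{i+1}-\varphi_1(p_i)|\le\delta$. We assume:

**(H3)** Every point of $\Lambda$ is regular. For every $\delta>0$, any two points of $\Lambda$ are joined by a $\delta$-chain in $\Lambda$. There are $c,\kappa_0>0$ with $\int_0^t\operatorname{div}F(\varphi_rp)\,dr\le c-3\kappa_0t$ for all $p\in\Lambda$ and $t\ge0$.

The chain condition holds, for example, on a chaotic attractor with a dense forward orbit. No hyperbolicity is required.

Call two output signals *$\eta$-distinct* on an interval if they differ by more than $\eta$ somewhere in it. Let $n(L,\eta)$ be the largest number of free orbits in $\Lambda$ with pairwise $\eta$-distinct outputs on $[0,L]$, and put

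$$h(\eta)=\limsup_{L\to\infty}\frac{\ln n(L,\eta)}L,\qquad h=\lim_{\eta\to0}h(\eta).$$

Thus $h$ is the entropy of the free output. It is the topological entropy of $\Lambda$ whenever different states in $\Lambda$ have different future outputs.

A *code* is a family of solutions of (1) that stay within $\varepsilon$ of $\Lambda$ and have input amplitude at most $\varepsilon$. Its rate is $\limsup_{t\to\infty}t^{-1}\ln$ of the largest number of its members with pairwise $\eta$-distinct outputs on $[0,t]$. Let $R_{\rm all}(\varepsilon,\eta)$ be the supremum over all codes, including everything that feedback can produce. Let $R_{\rm lock}(\varepsilon,\eta)$ be the supremum over locking codes, which need no feedback.

**Theorem 4 (capacity).** *Under (H3), $R_{\rm lock}(\varepsilon,\eta)\ge h(\eta)$ for all $\varepsilon,\eta>0$, and*

$$\lim_{\eta\to0}\lim_{\varepsilon\to0}R_{\rm lock}(\varepsilon,\eta)=\lim_{\eta\to0}\lim_{\varepsilon\to0}R_{\rm all}(\varepsilon,\eta)=h. \tag{5}$$

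*Proof.* For the lower bound, fix $\varepsilon$, and choose a pulse of amplitude at most $\varepsilon$ that stays within $\varepsilon$ of the loop. Cover $\Lambda$ by finitely many balls, centered in $\Lambda$ and of radius at most $\delta$, on each of which $\varphi_1$ varies by at most $\delta$. Join $0$ to each center, and each center to $0$, by $\delta$-chains.

Replacing a center by any point of $\Lambda$ in its ball gives $2\delta$-chains. Waiting at $0$ gives them all a common length $\ell$. For small $\delta$, Lemma 1 realizes these chains by inputs of amplitude at most $\varepsilon$, with trajectories within $\varepsilon$ of $\Lambda$. (Steering along chains is standard [17].)

Take $n(L,\eta)$ initial points $p_i$ with pairwise $\eta$-distinct outputs. Word $i$ steers $0$ to $p_i$, runs freely for time $L$, and steers $\varphi_L(p_i)$ back to $0$. Every frame lasts $L+L_0$, where $L_0$ is $2\ell$ plus the duration of an echo. In particular, $L_0$ does not depend on $L$.

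The integral of the divergence over a frame is at most $-3\kappa_0L+O(1)$. For large $L$, Theorem 2 therefore makes the code locking. Different messages give $\eta$-distinct outputs during the free runs, so the rate is at least $\ln n(L,\eta)/(L+L_0)$. Letting $L\to\infty$ gives $R_{\rm lock}\ge h(\eta)$.

For the upper bound we count pseudo-orbits, as in [18]. Fix $L$ and take $n(L,\eta/4)$ pairwise $\eta/4$-distinct free outputs. By maximality, every free output from $\Lambda$ is within $\eta/4$ of one of them on $[0,L]$. For small $\varepsilon$, every forced segment of duration $L$ has an output within $\eta/4$ of a free one, hence within $\eta/2$ of a chosen one.

Label the successive segments of a trajectory by these chosen outputs. Trajectories with the same labels are not $\eta$-distinct, so $R_{\rm all}\le L^{-1}\ln n(L,\eta/4)$. Letting $\varepsilon\to0$ and then $L\to\infty$ gives $\lim_{\varepsilon\to0}R_{\rm all}\le h(\eta/4)$. Together with the lower bound, this proves (5). ∎

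As an example, take the three-variable model of a CO$_2$ laser with feedback [19], with the input added to the bias $B$ as in [3]:

$$\begin{aligned}\dot x_1&=-k_0x_1(1+\alpha\sin^2x_3-x_2),\\ \dot x_2&=-\gamma(x_2-p_0+x_1x_2),\\ \dot x_3&=-\beta(x_3-B+f_0x_1-u).\end{aligned}$$

Here $k_0,\alpha,\gamma,\beta,p_0>0$ and $f_0\ne0$. Suppose the model has a saddle-focus loop with intensity $x_1>0$. Let $\Lambda\subset\{x_1>0\}$ be any compact invariant set that contains the loop and satisfies the chain condition. Then (H2), the rest of (H3), and $\operatorname{tr}A<0$ all hold automatically.

Indeed, $\operatorname{div}F=\frac{d}{dt}\ln x_1-\gamma(1+x_1)-\beta$, which gives the two dissipation conditions. The second equation gives $x_2>0$ on $\Lambda$.

At a nonregular point, a nonzero solution of $\dot\psi=-DF^{\mathsf T}\psi$ would have $\psi_3\equiv0$ on $[0,1]$. The third adjoint equation then gives $\psi_1\sin2x_3\equiv0$. If $\sin2x_3\neq0$ on a subinterval, then $\psi_1=0$ there, and the first adjoint equation gives $\gamma x_2\psi_2=0$. This forces $\psi=0$, a contradiction.

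Otherwise $x_3$ is constant, hence so are $x_1$ and $x_2$. The point is then an equilibrium with $\sin2x_3=0$. Its Jacobian is block triangular, with an eigenvalue $-\beta$ and a $2\times2$ block of negative trace and positive determinant. It is a sink, which the chain condition excludes from $\Lambda$.

Estimate (4) is local, so the system must start near the saddle. Under two further hypotheses, this too can be arranged without measurement.

**Theorem 5 (acquisition).** *Let $\operatorname{tr}A<0$, and let $\mathcal N$ be a compact neighborhood of $0$ with smooth boundary, across which $F$ points strictly inward. Suppose that every point of $\mathcal N$ is joined to $0$ by $\delta$-chains in $\mathcal N$, for every $\delta>0$. Suppose also that $(0,p)$, for $p\in\mathcal N\setminus\{0\}$, is regular for two copies of (1) driven by the same input.*

*Fix one of the locking codes above and $\varepsilon>0$. There are an integer $q$ and a random preamble, of amplitude at most $\varepsilon$ and made of rounds of bounded duration, with the following property. After $n$ rounds, any initial state in $\mathcal N$ lies in the locking basin with probability at least $1-(1-1/q)^n$.*

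*Proof.* Reduce $\varepsilon$ so that no admissible input lets a trajectory leave $\mathcal N$. The echo with three cells and all $t_j=0$ has matrix $(\det K)I$, and $\det K<1$ for large $s$. Repeating it contracts some open ball $\mathcal B$ around $0$ uniformly to $0$.

Given $p\in\mathcal N$, follow a fine chain from $p$ until it first enters $\mathcal B$. Apply Lemma 1 to the doubled system on the compact set $\{0\}\times(\mathcal N\setminus\mathcal B)$. This gives an input that takes $0$ to $0$ and $p$ into $\mathcal B$.

By continuity and compactness, there are finitely many such inputs, say $q$, of which at least one sends any given point of $\mathcal N$ into $\mathcal B$. All of them send a small ball $\mathcal B'$ around $0$ into $\mathcal B$. We take $\mathcal B'$ inside the locking basin.

A round consists of one of these inputs, chosen uniformly at random, followed by enough unshifted echoes to map $\mathcal B$ into $\mathcal B'$. A state in $\mathcal B'$ returns to $\mathcal B'$ after every round. Any other state is captured with probability at least $1/q$. ∎

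Finally, consider decoding through a channel with additive white Gaussian noise of spectral density $N_0/2$. In the locked state of a pulse train, the signal $y-g(0)$ vanishes between pulses, and each pulse has the same waveform and energy $E$. Let a word contain $N$ symbols, each consisting of one pulse placed in one of $M=2^k$ slots of length $\tau$. These words lock by the proof of Theorem 3(a), and the $M$ symbol waveforms are exactly orthogonal.

All frames have the same duration, so a frame-synchronized receiver can discard the echoes. Including their cost, the energy per bit is $E_b=E(1+2m/N)/k$. The textbook bound for orthogonal signals with a correlation receiver [20] gives

$$\mathrm{BER}\le\frac M2\,Q\!\left(\sqrt{\frac{k\,E_b/N_0}{1+2m/N}}\right),$$

where $Q$ is the Gaussian tail function. For $N\ge50m$, this is below $10^{-3}$ at 10 dB with $M=2$, and at 5.6 dB with $M=16$. As $M,N\to\infty$, the error rate of orthogonal signals tends to zero at every $E_b/N_0>\ln2$, which is the Shannon limit of $-1.59$ dB [20].

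Reference [3] reports a BER of $10^{-3}$ by 25 dB. The comparison is only indicative, since that figure concerns measured waveforms and threshold detection, while ours assumes an ideal transmitter with the rest level removed. What is new is that weak open-loop forcing makes the chaotic system emit these orthogonal signals stably.

In conclusion, weak pulses with suitable timing can replace feedback as the stabilizing element in homoclinic chaotic communication. They give exact intervals when the saddle focus is dissipative and, under (H3), every rate below the entropy of the free signal.

These gains have costs. The encoder needs a model of the system and one word of look-ahead, and we give no numerical bound on $m$. The guaranteed tolerance to dynamical noise decreases exponentially with the word duration, so it shrinks as the rate approaches $h$. The existence of the loop is assumed, and the extra hypotheses of Theorem 5 have not been verified for the laser. The six-variable laser model [6] lies outside the present proofs, and no experiment or simulation is reported here.

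---

[1] S. Hayes, C. Grebogi and E. Ott, Phys. Rev. Lett. **70**, 3031 (1993).

[2] E. Bollt, Y.-C. Lai and C. Grebogi, Phys. Rev. Lett. **79**, 3787 (1997).

[3] I. P. Mariño, E. Allaria, R. Meucci, S. Boccaletti and F. T. Arecchi, arXiv:nlin/0109026 (2001).

[4] L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965).

[5] E. Allaria, F. T. Arecchi, A. Di Garbo and R. Meucci, Phys. Rev. Lett. **86**, 791 (2001).

[6] F. T. Arecchi, R. Meucci, E. Allaria, A. Di Garbo and L. S. Tsimring, arXiv:nlin/0109021 (2001).

[7] M. S. Baptista, S. Boccaletti, E. Allaria, R. Meucci and F. T. Arecchi, Chaos **13**, 921 (2003).

[8] R. Mettin, arXiv:chao-dyn/9610015 (1996).

[9] D. Sornette, V. R. Saiprasad and V. Troude, arXiv:2609.18017 (2026).

[10] S. M. Meerkov, IEEE Trans. Autom. Control **25**, 755 (1980); L. Arnold, H. Crauel and V. Wihstutz, SIAM J. Control Optim. **21**, 451 (1983).

[11] C. Bonatti, L. J. Díaz and E. R. Pujals, Ann. of Math. **158**, 355 (2003); J. Bochi and C. Bonatti, Proc. London Math. Soc. **105**, 1 (2012).

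[12] E. L. Hahn, Phys. Rev. **80**, 580 (1950).

[13] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).

[14] I. M. Ovsyannikov and L. P. Shilnikov, Math. USSR Sb. **58**, 557 (1987).

[15] G. R. Belitskii, Funct. Anal. Appl. **7**, 268 (1973).

[16] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory* (Springer, 1972), Sec. 19.1.

[17] F. Colonius and W. Kliemann, *The Dynamics of Control* (Birkhäuser, 2000).

[18] M. Barge and R. Swanson, Proc. Amer. Math. Soc. **109**, 559 (1990).

[19] F. T. Arecchi, W. Gadomski and R. Meucci, Phys. Rev. A **34**, 1617 (1986).

[20] J. G. Proakis and M. Salehi, *Digital Communications*, 5th ed. (McGraw-Hill, 2008), Sec. 4.4.
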